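\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cB}{\mathcal B}
\newcommand{\vt}{\vartheta}
\newcommand{\ww}{\overline{\mathbf w}}
\newcommand{\He}{\operatorname{Hess}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the uniform heat kernel asymptotics on the free
step-two Carnot group with $3$ generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the uniform asymptotics at infinity, due to Li, Mao
and Zhang, for the heat kernel on $N_{3,2}$. The kernel is written as a
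one-dimensional Laplace integral whose phase has a single, uniformly
nondegenerate, critical point. Three of the four known regimes then merge into
one closed formula, the stationary phase term times a Bessel factor. The fourth
follows from dominated convergence. The Carnot--Carath\'eodory distance, the
precise estimates of the kernel and the sharp bounds for its derivatives are
recovered as well.

\medskip\noindent{\bf Mathematics Subject Classification (2020):}
58J37; 35K08; 35H10; 43A80; 41A60

\medskip\noindent{\bf Key words and phrases:}
Heat kernel; Free step-two Carnot group; Uniform asymptotics; Laplace's method;
Precise estimates

\tableofcontents

\section{Introduction}

Let $p_h$ be the heat kernel of the sub-Laplacian on a Carnot group, and let
$d(g)$ be the Carnot--Carath\'eodory distance from the identity $o$ to $g$.
Varadhan's formula (cf.\ \cite{L87,VSC92}),
\begin{equation}\label{VF}
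\lim_{h\to0^+}4h\ln p_h(g)=-d(g)^2,
\end{equation}
gives the exponential order of $p_h$. A finer problem is to find an equivalent
of $p_1(g)e^{d(g)^2/4}$ as $d(g)\to+\infty$, uniformly in all directions. Such
asymptotics, and the two-sided estimates they imply, have been studied on
Heisenberg and H-type groups in \cite{G77,HM89,Li07,E09,Li10,LZ19}, and recently
for Grushin operators in \cite{CLTY}. One usually starts from a Fourier integral
in the central variable and moves the contour to a saddle point.

On the free step-two group with three generators $N_{3,2}$, the relevant saddle
point may lie beyond the first singularity of the integrand. The distance on this
group was found in \cite{Li20,LZ21}, and Li and Zhang \cite{LZ212} introduced
expressions of the kernel with a positive integrand. With these, Li, Mao and
Zhang \cite[Theorem 11.1]{LMZ} obtained the uniform asymptotics on $N_{3,2}$, in
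four regimes. Their results are the input for the gradient estimate of the heat
semigroup in \cite{MZ}. The proof in \cite{LMZ}, the only one we know of, first
establishes uniform asymptotics for an auxiliary kernel on $\R^2\times\R^3$. It
then integrates that kernel over a plane. The resulting phase is not $C^1$ and
its Hessian degenerates in several ways, so a long case analysis is needed.

In this work we prove the same theorem from a one-dimensional integral, whose
phase never degenerates. We use no result of \cite{LMZ,Li20,LZ21,LZ212}. Besides
the Fourier formula for the kernel and \eqref{VF}, we need only classical
analysis. The outcome is slightly stronger: a single formula
(Theorem \ref{one}) replaces three regimes, including the one whose leading
term is left as a double integral in \cite{LMZ}.

Several ingredients are borrowed. The parametrization by the saddle point
$\theta$ is from \cite{Li20}. The expansion over the zeros of $J_{3/2}$, and
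the proof of positivity by mixing Gaussians, are from \cite{LZ212} and
\cite[Appendix A]{LMZ}. The function $I_0$ already describes the transition to
the cut locus in \cite{Li07}. Our inner integral has the form of the inversion
integral for a weighted sum of noncentral $\chi^2$ variables, for which saddle
point methods are classical (cf.\ \cite{D54,KSW}). What appears to be new is
the expression \eqref{mix}, the identity \eqref{key} for its phase, and
formula \eqref{master}.

\subsection{Notation}

The letters $c,C$ denote positive constants. We write $f\lesssim w$ for
$f\le Cw$, $f\sim w$ for $w\lesssim f\lesssim w$, and $f\simeq w$ for
$f=w(1+o(1))$. Constants are absolute, except for a dependence on the fixed
numbers $\alpha_0,\zeta_0,l$ in the statements. Every $o(1)$ is uniform: it is
smaller than any given $\varepsilon$ once the large parameters exceed a
threshold depending only on $\varepsilon$ and those fixed numbers. To prove such
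a statement, it suffices to show that every admissible sequence has a
subsequence along which it holds.

With $I_0(s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{s\cos\gamma}d\gamma$, put
\[
\cB(s):=\sqrt{2\pi s}\,e^{-s}I_0(s),\qquad s>0.
\]
This function is continuous and positive, tends to $1$ at infinity, and is
$\simeq\sqrt{2\pi s}$ at $0$. Hence
\begin{equation}\label{B}
\cB(s)\sim\sqrt{s/(1+s)},\qquad \cB(s')\simeq\cB(s)\ \text{ whenever }s'\simeq s.
\end{equation}

\section{Description of the setting and statements of results}

The group $N_{3,2}$ is $\R^3\times\R^3$ with the law
$(x,t)(x',t')=(x+x',t+t'-\frac12x\times x')$. Let $\mathrm X_j$ (resp.\
$\widehat{\mathrm X}_j$) be the left (resp.\ right) invariant vector field equal
to $\partial/\partial x_j$ at $o$, and $\Delta=\sum_{j=1}^3\mathrm X_j^2$. By
\cite{G77,C79}, the kernel of $e^{h\Delta}$ is
$p_h(x,t)=\mathbf Ch^{-9/2}p(x/\sqrt h,t/h)$, with a constant $\mathbf C>0$ and
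\begin{equation}\label{hk}
p(x,t)=e^{-\frac{|x|^2}4}\int_{\R^3}\frac{|\lambda|}{\sinh|\lambda|}
\exp\Big\{-\frac{|\lambda|\coth|\lambda|-1}{4|\lambda|^2}\,|x\times\lambda|^2
+i\,t\cdot\lambda\Big\}\,d\lambda .
\end{equation}

\subsection{Reductions}

The functions $p$ and $d$ are invariant under $(x,t)\mapsto(Ox,\pm Ot)$ for
orthogonal $O$. Up to these maps, the points $g=(x,t)$ with
\begin{equation}\label{red}
x=(|x|,0,0)\ne0,\qquad t=(t_1,t_2,0),\quad t_1,t_2>0,
\end{equation}
are dense. For such a point set $\sigma:=|x|^2/4$ and $u:=t/\sigma$. Let
$\vt_j\in(j\pi,(j+\frac12)\pi)$ solve $\tan r=r$, and put
\[
\psi(r):=\frac{1-r\cot r}{r^2},\quad \Upsilon:=\frac1\psi,\quad
\phi(g;\tau):=|x|^2\big[1-\psi(|\tau|)(\tau_2^2+\tau_3^2)+u\cdot\tau\big].
\]
We work under the same hypothesis as \cite{LMZ}.

\medskip\noindent{\bf Assumption (A).} The point $g$ satisfies \eqref{red}, and
there is $\theta=(\theta_1,\theta_2,0)$ such that, with $r:=|\theta|$,
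\[
u_1=\frac{\psi'(r)}r\theta_2^2\theta_1,\qquad u_2=\theta_2\mathrm K_3,\qquad
\mathrm K_3:=2\psi(r)+\frac{\psi'(r)}r\theta_2^2 .
\]
Moreover, either $\theta_1,\theta_2>0$ and $r<\pi$, or $\theta_2<0$,
$\pi<\theta_1<r<\vt_1$ and $\mathrm K_3<0$.

\medskip
Every point \eqref{red} with $\pi u_2^2\ne4u_1$ satisfies (A); see
Remark \ref{cover}.

\subsection{Uniform asymptotics}

Under (A), let $\mu\in(\pi^2,\vt_1^2)$ solve $\psi(\sqrt\mu)=-u_1/(2\theta_1)$,
and set
\begin{equation}\label{mxi}
\m:=\frac{|x|^2\theta_2^2}4\Big(\frac1{\sin^2r}-\frac1{r^2}\Big),\qquad
\xi:=\frac{t_1}{\theta_1}(\mu-r^2).
\end{equation}

\begin{theo}\label{one}
Under (A) we have $d(g)^2=|x|^2+4\m=\phi(g;\theta)$, and as $\m\to+\infty$,
\begin{equation}\label{master}
p(g)\simeq(8\pi)^{\frac32}\,\frac r{|\sin r|}\,
\frac{\cB(\xi)}{\sqrt{\det(-\He_\theta\phi(g;\theta))}}\;e^{-\frac{d(g)^2}4}.
\end{equation}
\end{theo}

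The theorem of \cite{LMZ} requires more notation. Put $\epsilon:=\vt_1-r$,
$\ww:=\theta_2\psi(r)>0$, and
\begin{gather*}
\fL_1:=\Big(\frac{\theta_1^2}{-r\Upsilon'(r)}
+\frac{\theta_2^2}{-\Upsilon''(r)\sin^2r}\Big)|x|^2,\quad
\fL_2:=\frac{r\psi(r)}{2\psi'(r)}\mathrm K_3|x|^2,\quad
\fL_3:=\frac{\vt_1|x|^2\ww^2}{2\epsilon},\\
\mathfrak q(r):=\frac{r^2\Upsilon(r)}{-\sin r\,\Upsilon'(r)\sqrt{-\Upsilon''(r)}},\quad
\mathbf F(v_1,v_2):=\int_\R
\frac{s^3\,e^{-\frac{s^2v_1^2}{4(s\coth s-1)}+iv_2s}}{s\cosh s-\sinh s}\,ds .
\end{gather*}
Let $\mathcal Z$ be the inverse of $-\Upsilon':[0,\vt_1)\to[0,+\infty)$. For
$w>0$ and $|\gamma|\le\pi$, define
\begin{gather*}
A:=\sqrt{u_1^2+|u_2-2\ww we^{i\gamma}|^2},\quad
E:=\vt_1-\mathcal Z\Big(\frac A{\ww^2w^2}\Big),\quad
\beta:=\frac{\vt_1|x|^2\ww^2w^2}{2E},\\
H(w,\gamma):=\frac{|x|^2}4\big(\sqrt{\vt_1A}-\ww w\big)^2,\qquad
\widetilde{\mathcal P}(w,\gamma):=e^{H(1,0)-H(w,\gamma)}\,e^{-\beta}I_0(\beta)\,\frac{E^2}w .
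\end{gather*}

\begin{theo}[{\cite[Theorem 11.1]{LMZ}}]\label{four}
Assume (A), and fix $\alpha_0<\pi$ and $\zeta_0>0$.

\smallskip\noindent{\rm(i)} If $r\le\alpha_0$ and $\theta_2|x|\to+\infty$, then
\[
p(g)\simeq(8\pi)^{\frac32}\frac r{\sin r}\,
\frac{e^{-d(g)^2/4}}{\sqrt{\det(-\He_\theta\phi(g;\theta))}} .
\]
{\rm(ii)} If $\fL_1\to+\infty$ and $\m\to+\infty$, then
\[
p(g)\simeq16\pi^2\sqrt{\pi\vt_1}\,\mathfrak q(r)\,
\frac{e^{-\fL_2}I_0(\fL_2)}{\sqrt{\epsilon\fL_1}}\,e^{-\fL_3}I_0(\fL_3)\,
e^{-\frac{d(g)^2}4}.
\]
{\rm(iii)} If $\fL_1\le\zeta_0$ and $\m\to+\infty$, then, with
$w_0:=|x|^{-1/2}u_1^{3/4}/\ww$,
\[
p(g)\simeq\frac{4\pi\vt_1^2}{-\sin\vt_1}\,e^{-\frac{d(g)^2}4}
\int_0^{w_0}\!\!\int_{-\pi}^\pi\widetilde{\mathcal P}(w,\gamma)\,d\gamma\,dw .
\]
{\rm(iv)} If $\m\le\zeta_0$ and $d(g)\to+\infty$, then
\[
p(g)\simeq e^{-\frac{d(g)^2}4}e^{\m}\,\frac{4\pi}{|x|^2}\,
\mathbf F\Big(\frac12|x|u_2,\frac14|x|^2u_1\Big).
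\]
\end{theo}

\begin{remark}
{\rm(1)} In \cite{LMZ}, item (ii) also assumes that $r$ is bounded below. This
is not needed.

{\rm(2)} The definition of $\widetilde{\mathcal P}$ in \cite[Theorem 9.1]{LMZ}
has $\ww^2w$ in place of $\ww w$ in $H(w,\gamma)$. This is a misprint, as the
proof given there shows.

{\rm(3)} In case (iii) we also obtain the closed form
\[
p(g)\simeq\frac{8\pi^2\vt_1^2}{|\sin\vt_1|\,|x|^2}\,e^{-s}I_0(s)\,
e^{-\frac{d(g)^2}4},\qquad s=\frac{2t_2\sqrt{\vt_1t_1}}{|x|}.
\]
\end{remark}

\subsection{Precise estimates for the heat kernel and its derivatives}

The next statement is equivalent to \cite[Theorems 2.6 and 12.1]{LMZ}. Write
$\nabla^c=(\mathrm X_j,\widehat{\mathrm X}_j)_{j\le3}$ and
$\Xi(g):=|x\times t|\,(d(g)^2-|x|^2)^{1/2}/d(g)^2$.

\begin{cor}\label{bounds}
For all $g\ne o$ and $l\ge2$,
\begin{gather}
p(g)\sim(1+d(g))^{-2}\,(1+\Xi(g))^{-\frac12}\,e^{-\frac{d(g)^2}4},\label{two}\\
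|\nabla^cp(g)|\lesssim d(g)\,p(g),\qquad
|(\nabla^c)^lp(g)|\lesssim(1+d(g))^l\,p(g).\label{der}
\end{gather}
\end{cor}

\subsection{Idea of the proof}

The integrand of \eqref{hk} would be Gaussian in $\lambda$ if $|\lambda|^2$ were
an independent variable. We make it one, $z=-|\lambda|^2$, at the price of a
Lagrange multiplier $a>0$, and integrate out $\lambda$. The poles $j^2\pi^2$
then disappear. The first singularity in $z$ is a point $\mu_1(a)>\pi^2$, and
the saddle point always stays to its left. The $z$-integral produces the factor
$\cB(\xi)$, where $\xi$ measures the gap between these two points. The remaining
$a$-integral has a real phase with one minimum, and its natural large parameter
is $\m$. So the ordinary Laplace method applies as soon as $\m\to+\infty$.

Section \ref{s3} contains the new expression and Section \ref{s4} studies its
phase. Theorem \ref{one} is proved in Section \ref{s5}, and bounded $\m$ is
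treated in Section \ref{s6}. Section \ref{s7} converts \eqref{master} into the
formulas of Theorem \ref{four}, and Section \ref{s8} proves
Corollary \ref{bounds}. Unless (A) is mentioned, only \eqref{red} is assumed.

\section{A one-dimensional expression for the heat kernel}\label{s3}

\subsection{The functions $\Psi$, $Y$ and $V$}

Set $\Psi(z):=\psi(\sqrt z)$, $Y:=1/\Psi$ and
$V(z):=\sqrt z\,Y(z)/\sin\sqrt z$. Then
\begin{equation}\label{ser}
\Psi(z)=\sum_{j\ge1}\frac2{j^2\pi^2-z},\quad
V(z)=3\prod_{j\ge1}\Big(1-\frac z{\vt_j^2}\Big)^{-1},\quad
Y(z)=3-\sum_{j\ge1}\frac{2z}{\vt_j^2-z}.
\end{equation}
The first formula is the expansion of $\cot$. The second is the product formula
for $J_{3/2}$ \cite[\S15.41]{W44}, and the third is its logarithmic derivative.
From $\cot'=-1-\cot^2$ we get the Riccati equations
\begin{equation}\label{ric}
2z\Psi'=1-3\Psi+z\Psi^2,\qquad 2zY'=3Y-Y^2-z .
\end{equation}
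Note also that
\begin{equation}\label{chi}
\Psi+2z\Psi'=\frac1{\sin^2\sqrt z}-\frac1z
=\sum_{j\ge1}\frac{2(j^2\pi^2+z)}{(j^2\pi^2-z)^2}.
\end{equation}
The functions $1/\Psi'=-Y^2/Y'$ and $\chi:=2z+\Psi/\Psi'=2z-Y/Y'$ are smooth on
$[-1,\vt_1^2]$. By \eqref{chi}, $\chi$ is a weighted mean of the numbers
$j^2\pi^2+z$, so $\chi\sim1$ there.

\subsection{The new expression}

For $a>0$ put $k:=a/\sigma$ and
\[
D(z):=a+\sigma\Psi(z),\qquad M(z):=\frac{\sin\sqrt z}{\sqrt z}\,D(z),\qquad
S(a,z):=\frac{t_1^2}{4a}+az+\frac{t_2^2}{4D(z)} .
\]

\begin{prop}\label{pmix}
We have
\begin{equation}\label{mix}
p(g)=\pi^{\frac32}e^{-\sigma}\int_0^\infty f(a)\,\frac{da}{\sqrt a},\qquad
f(a):=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{-S(a,z)}\,\frac{dz}{M(z)} .
\end{equation}
\end{prop}

\begin{proof}
Let $F_\lambda(z):=\frac{\sqrt z}{\sin\sqrt z}\,
e^{-\sigma\Psi(z)(\lambda_2^2+\lambda_3^2)}$, so that
$p(g)=e^{-\sigma}\int F_\lambda(-|\lambda|^2)e^{it\cdot\lambda}d\lambda$. For
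$\Re z\le1$ we have $\Re\Psi(z)\ge2\Re(\pi^2-z)^{-1}\gtrsim(1+|z|)^{-2}$ and
$\sqrt z/\sin\sqrt z=O(e^{-c\sqrt{|z|}})$. By Cauchy's formula,
\[
F_\lambda(-|\lambda|^2)
=\frac1{2\pi i}\int_{\Re z=1}\frac{F_\lambda(z)}{z+|\lambda|^2}\,dz
=\frac1{2\pi i}\int_{\Re z=1}\int_0^\infty F_\lambda(z)\,e^{-a(z+|\lambda|^2)}\,da\,dz .
\]
The integral in $\lambda$ is now Gaussian:
\[
\int_{\R^3}e^{-a\lambda_1^2-D(\lambda_2^2+\lambda_3^2)+it\cdot\lambda}d\lambda
=\frac{\pi^{3/2}}{\sqrt a\,D}\,e^{-\frac{t_1^2}{4a}-\frac{t_2^2}{4D}} .
\]
The modulus of this integrand has integral at most
$\pi^{3/2}/(\sqrt a\,\sigma\Re\Psi)$, which justifies Fubini's theorem.
\end{proof}

We next locate the singularities. Since $\Im\Psi(z)$ has the sign of $\Im z$,
the zeros of $D$ are real. The function $\Psi$ is positive on $(-\infty,\pi^2)$,
increases between its poles, and vanishes at the $\vt_j^2$. So $D$ has exactly
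one zero $\mu_j=\mu_j(a)$ in each $(j^2\pi^2,\vt_j^2)$, and no other. These are
also the zeros of $M$, which is entire of order $1/2$. Hence
\begin{equation}\label{Mprod}
M(z)=\Big(a+\frac\sigma3\Big)\prod_{j\ge1}\Big(1-\frac z{\mu_j}\Big).
\end{equation}
By \eqref{ric}, $2\mu_j\Psi'(\mu_j)=1+3k+k^2\mu_j$. Also $1/D\to1/a$ uniformly
on the circles $|z|=(n+\frac12)^2\pi^2$. The partial fraction expansion of $1/D$
therefore gives
\begin{equation}\label{Sser}
S(a,z)=\frac{|t|^2}{4a}+az-\sum_{j\ge1}\frac{b_j}{\mu_j-z},\qquad
b_j:=\frac{t_2^2\,\mu_j}{2\sigma(1+3k+k^2\mu_j)} .
\end{equation}
In particular $0<b_j\le b_1\mu_j/\mu_1\lesssim j^2b_1$.

\section{The phase function}\label{s4}

By \eqref{Sser}, $S(a,\cdot)$ is strictly concave on $(-\infty,\mu_1)$ and tends
to $-\infty$ at both ends. Let $y=y(a)$ be its maximum point, a smooth function
of $a$, and define the phase
\[
G(a):=S(a,y(a)).
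\]
From now on $\Psi,Y,V,\chi,D$ and their derivatives are evaluated at $y$ when no
argument is shown. Put
\[
\delta_j:=\mu_j-y,\quad\delta:=\delta_1,\quad\xi:=2a\delta,\qquad
\kappa_0:=\vt_1^2-\mu_1,\quad\kappa:=\vt_1^2-y=\kappa_0+\delta .
\]
(Lemma \ref{dict} will show that this $\xi$ agrees with \eqref{mxi}.) Then
\begin{equation}\label{sad}
a=\sum_{j\ge1}\frac{b_j}{\delta_j^2},\qquad
\Sigma:=-S_{zz}(a,y)=\sum_{j\ge1}\frac{2b_j}{\delta_j^3}.
\end{equation}
Since $Y(\mu_1)=-1/k$, \eqref{ser} gives
\begin{equation}\label{N}
N:=1+kY=k\delta\sum_{j\ge1}\frac{2\vt_j^2}{(\vt_j^2-y)(\vt_j^2-\mu_1)}>0 .
\end{equation}
Observe that $D=\sigma\Psi N$ and $M(y)=\sigma N/V$. Finally, set
\[
\omega:=y+\frac{kY^2}{Y'}=y-\frac k{\Psi'},\qquad
W:=1+k\chi+2\omega\frac{Y''}{Y'} .
\]
By \eqref{ser}, both $Y'$ and $Y''$ are negative.

\subsection{The unique critical point}

\begin{lem}\label{lkey}
For all $a>0$,
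\begin{equation}\label{key}
G'(a)=\omega-\frac{t_1^2}{4a^2},\qquad \big(a^2G'(a)\big)'=\frac{a^2W}{N\Sigma}.
\end{equation}
The function $G$ has exactly one critical point $a_*$. It decreases before
$a_*$ and increases after it. Moreover $G(a)\ge a$, and at $a_*$ we have
$0<\omega\le y$ and
\[
m:=G(a_*)=a_*\chi\sim a_* .
\]
\end{lem}

\begin{proof}
Write $S=\frac{t_1^2}{4a}+az+\frac{t_2^2Y(z)}{4(\sigma+aY(z))}$. The equation
$S_z(a,y)=0$ reads
\begin{equation}\label{t2}
t_2^2=-4\sigma aN^2/Y' .
\end{equation}
Differentiating $S$ and then inserting \eqref{t2}, we find at $z=y$
\[
S_a=\omega-\frac{t_1^2}{4a^2},\quad
S_{aa}=\frac{t_1^2}{2a^3}-\frac{2k^2Y^3}{aNY'},\quad
S_{az}=1+\frac{2kY}N,\quad
\Sigma=a\Big(\frac{Y''}{Y'}-\frac{2kY'}N\Big).
\]
Since $G'=S_a$ and $G''=S_{aa}+S_{az}^2/\Sigma$, it follows that
\begin{align*}
N\Sigma\Big(G''+\frac2aG'\Big)
&=2\Big(\omega-\frac{k^2Y^3}{NY'}\Big)\Big(N\frac{Y''}{Y'}-2kY'\Big)+\frac{(N+2kY)^2}N\\
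&=1+2\omega\frac{Y''}{Y'}+k\Big(5Y-4yY'+2y\frac{YY''}{Y'}\Big).
\end{align*}
By \eqref{ric} and its derivative $2yY''=Y'-2YY'-1$, the last bracket equals
$\chi$. This proves \eqref{key}.

At a critical point, $y\ge\omega=t_1^2/(4a^2)>0$. Thus $W>0$ and $G''>0$ there,
so there is at most one such point. There is one, because
$G(a)\ge S(a,1)\ge t_1^2/(4a)+a$. At that point, \eqref{t2} gives
$G=a(\omega+y-NY/Y')=a\chi$.
\end{proof}

\subsection{Estimates near the critical point}

Suppose that $y\ge-1$. Then $\delta\le\kappa\lesssim1$. For $j\ge2$, the numbers
$\delta_j$, $\mu_j-\mu_1$, $\vt_j^2-y$ and $\vt_j^2-\mu_1$ are all $\sim j^2$.
So the first term controls each of the series above, and we obtain
\begin{gather}
a=\frac{b_1}{\delta^2}\big(1+O(\delta^2)\big)\sim\frac{b_1}{\delta^2},\qquad
\Sigma=\frac{2a}\delta\big(1+O(\delta^2)\big)\sim\frac a\delta,\label{size1}\\
V\sim\frac1\kappa,\quad|Y'|\sim\frac1{\kappa^2},\quad|Y''|\sim\frac1{\kappa^3},\quad
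\kappa_0\sim\frac k{1+k},\quad N\sim\frac{(1+k)\delta}\kappa .\label{size2}
\end{gather}
The estimate of $\kappa_0$ comes from $1+1/k=1-Y(\mu_1)\sim1/\kappa_0$.

Write $\dot F:=a\,dF/da$, and call a positive function $F$ \emph{tame} if
$|\dot F|\lesssim F$. Products, quotients and sums of tame functions are tame.
So are series whose terms are uniformly tame.

\begin{lem}\label{tame}
There is an absolute constant $c_0>0$ with the following property. On the
interval $|\ln(a/a_*)|\le c_0$ we have $y\ge-1$ and $W\sim(1+k)/\kappa$, and the
functions $\delta,\Sigma,N,V,W$ are tame. In particular $G''(a_*)\sim1/m$.
\end{lem}

\begin{proof}
We first work where $y\ge-1$. From $\Psi(\mu_j)=-k$ we get
\[
|\dot\mu_j|=\frac{2k\mu_j}{1+3k+k^2\mu_j}\lesssim\kappa_0\mu_j .
\]
Hence $\mu_j$, $b_j$, $\vt_j^2-\mu_1$ and (for $j\ge2$) $\mu_j-\mu_1$ are tame,
uniformly in $j$. Differentiating $a=\sum b_j(\delta+\mu_j-\mu_1)^{-2}$ gives
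$\Sigma\dot\delta=O(a)$, so $\delta$ is tame by \eqref{size1}. Therefore
$\dot y=O(1)$, and $\delta_j$ and $\vt_j^2-y=\delta+(\vt_j^2-\mu_1)$ are
uniformly tame. The series for $\Sigma$, $N$, $|Y'|$ and $|Y''|$ show that these
are tame. So is $V$, since $\kappa V$ is a smooth positive function of
$y\in[-1,\vt_1^2]$. The smoothness of $1/\Psi'$ and $\chi$ gives
$|\omega|+|\dot\omega|\lesssim1+k$, and then
\begin{equation}\label{Wdot}
|W|+|\dot W|\lesssim(1+k)/\kappa .
\end{equation}
Since $y(a_*)>0$ and $\dot y=O(1)$, all this holds for $|\ln(a/a_*)|\le c_0$.

At $a_*$ we have $\omega>0$, so $W\gtrsim1+k+\omega/\kappa$. If $\kappa$ is
small, then $k\lesssim\kappa_0\le\kappa$ and $\omega=\vt_1^2-O(\kappa)$. Thus
$W\gtrsim(1+k)/\kappa$ at $a_*$, whether $\kappa$ is small or not. By
\eqref{Wdot} and the tameness of $(1+k)/\kappa$, this persists on the interval
after decreasing $c_0$, and $W$ is tame there. Finally
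$G''(a_*)=W/(N\Sigma)\sim1/a_*$.
\end{proof}

\subsection{The relation with $\theta$}

\begin{lem}\label{dict}
Under (A) we have $a_*=t_1/(2\theta_1)$, and at this point
\[
y=r^2,\qquad\omega=\theta_1^2,\qquad k=\Psi'\theta_2^2,\qquad
\mathrm K_3=2\Psi N,\qquad m=\m=\tfrac14\phi(g;\theta)-\sigma .
\]
The two definitions of $\xi$ agree, and
\begin{equation}\label{det}
\det(-\He_\theta\phi(g;\theta))=8^3\,a\sigma^2\Psi^2NW .
\end{equation}
\end{lem}

\begin{proof}
Take $a=\sigma\Psi'(r^2)\theta_2^2$. Then (A) says that $t_1=2a\theta_1$,
$t_2=2D(r^2)\theta_2$ and $2D(r^2)=\sigma\mathrm K_3$. Either $r<\pi$, or
$\pi<r<\vt_1$ and $D(r^2)<0$. In both cases $r^2<\mu_1(a)$. At $(a,r^2)$,
\[
S_z=a-\sigma\Psi'(r^2)\theta_2^2=0,\qquad S_a=r^2-\theta_1^2-\theta_2^2=0 .
\]
So $y(a)=r^2$ and $a=a_*$. Next, $m=a\chi=\m$ by \eqref{chi}, and $\mu=\mu_1$
because $k=u_1/(2\theta_1)$.

For the assertions on $\phi$, consider
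\[
\mathcal S(\tau,a,z):=t\cdot\tau-a(|\tau|^2-z)-\sigma\Psi(z)(\tau_2^2+\tau_3^2),
\]
which has a critical point at $(\theta,a_*,r^2)$. Its critical value in $\tau$
is $S(a,z)$, and the corresponding block of the Hessian has determinant
$-8aD^2$. Its critical value in $(a,z)$ is $\phi(g;\tau)/4-\sigma$, and that
block has determinant $-1$. Hence $m=\phi(g;\theta)/4-\sigma$. Computing
$\det\He\mathcal S$ by Schur complements in both ways gives
\[
\det(-\He_\theta\phi/4)=-8aD^2\det\He S=8aD^2\,\Sigma G''=8aD^2W/N .
\]
This is \eqref{det}.
\end{proof}

\begin{remark}\label{cover}
{\rm Conversely, take any point \eqref{red} and put $a=a_*$. If $y=\pi^2$, then
$Y=0$ and $Y'=-\frac12$, so \eqref{key} and \eqref{t2} give $\pi u_2^2=4u_1$.
Otherwise, the equations $S_a=S_z=0$ show that
$\theta:=(\frac{t_1}{2a},\frac{t_2}{2D},0)$ satisfies $|\theta|^2=y$ and the two
equations in (A). Both $\theta_2$ and $\mathrm K_3$ have the sign of $\Psi$. If
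$y>\pi^2$, then, as in \cite{LMZ}, \eqref{ser} gives
$0>\mathrm K_3>4(\pi^2-\theta_1^2)/(y-\pi^2)^2$, so $\theta_1>\pi$. Thus (A)
holds.}
\end{remark}

\section{Uniform asymptotics for $\m\to+\infty$}\label{s5}

\subsection{The inner integral}

\begin{lem}\label{inner}
For all $a>0$,
\begin{equation}\label{fbound}
|f(a)|\lesssim\frac a{a+\sigma}\,e^{-G(a)} .
\end{equation}
If $a\to+\infty$ and $y(a)\ge-1$, then
\begin{equation}\label{fasy}
f(a)\simeq\frac V{\sigma N}\,\frac{\cB(\xi)}{\sqrt{2\pi\Sigma}}\,e^{-G(a)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ consist of the two rays $\arg\zeta=\pm2\pi/3$, oriented upwards.
The integrand of $f$ is holomorphic off $[\mu_1,+\infty)$. As $z\to\infty$ with
$|\arg z|\ge\pi/4$, we have $\Psi(z)\to0$, and $1/M(z)$ decays like
$e^{-c\sqrt{|z|}}$. So for any real $z_0<\mu_1$ we may move the contour to the
line $\Re z=z_0$, or to $z_0-\Gamma$.

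Take first the line $z=y-1/a+is$. By \eqref{Sser} we have $S_z\le a$ on
$(-\infty,\mu_1)$, and $\Re S(a,z)\ge S(a,y-1/a)\ge G(a)-1$. The first three
factors of \eqref{Mprod} give $|M(z)|\gtrsim(a+\sigma)a^{-1}(1+|s|)^2$, the
product of the others being $\gtrsim1$. This proves \eqref{fbound}.

Now put $z=y-\zeta$. By \eqref{Mprod}, \eqref{Sser} and \eqref{sad},
\[
f(a)=\frac V{\sigma N}\,e^{-G(a)}J,\qquad
J:=\frac1{2\pi i}\int e^{\Phi(\zeta)}\,\frac{\Pi(\zeta)}{1+\zeta/\delta}\,d\zeta,
\]
where
\[
\Phi(\zeta):=\sum_{j\ge1}\frac{b_j\zeta^2}{\delta_j^2(\delta_j+\zeta)}
=a\zeta+\sum_{j\ge1}\Big(\frac{b_j}{\delta_j+\zeta}-\frac{b_j}{\delta_j}\Big),
\qquad\Pi(\zeta):=\prod_{j\ge2}\frac{\delta_j}{\delta_j+\zeta}.
\]
On both contours used below, $|\arg(\delta+\zeta)|\le2\pi/3$. Hence
$|\delta_j+\zeta|\gtrsim j^2$ for $j\ge2$, and
$|\Pi(\zeta)-1|\le e^{C|\zeta|}-1$. Passing to a subsequence, we may assume that
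$\xi$ has a limit in $[0,+\infty]$.

\smallskip\emph{Case 1: $\xi\to+\infty$.} For $\zeta\in\Gamma$ we have
$|1+\zeta/\delta|\ge\frac12$ and
\[
\Re\frac{\zeta^2}{\delta_j+\zeta}
=-\frac{|\zeta|^2(\delta_j+|\zeta|)}{2|\delta_j+\zeta|^2}
\le-\frac{|\zeta|^2}{2(\delta_j+|\zeta|)} .
\]
Substitute $\zeta=v/\sqrt\Sigma$, $v\in\Gamma$. By \eqref{size1},
$\Sigma\to+\infty$ and $|\zeta|/\delta\sim|v|/\sqrt\xi$. The term $j=1$ alone
gives $\Re\Phi\le-c|v|^2/(1+|v|)$. For fixed $v$, we have $\Phi\to v^2/2$ and
$\Pi/(1+\zeta/\delta)\to1$. By dominated convergence,
\[
\sqrt\Sigma\,J\longrightarrow\frac1{2\pi i}\int_\Gamma e^{v^2/2}dv=\frac1{\sqrt{2\pi}} .
\]
Since $\cB(\xi)\to1$, this is \eqref{fasy}.

\smallskip\emph{Case 2: $\xi\to\xi_0<+\infty$.} Now $\delta\to0$, so
\eqref{size1} gives $ab_1\to\xi_0^2/4$, $b_1/\delta\to\xi_0/2$ and
$\xi/\Sigma\simeq\delta^2$. Substitute $\delta+\zeta=v/a$, $v\in1+\Gamma$. The
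terms $j\ge2$ in the second form of $\Phi$ add up to
$O(b_1|\zeta|)=O(\delta^2|v|)$. Thus
\[
\Phi=v+\frac{ab_1}v-a\delta-\frac{b_1}\delta+O(\delta^2|v|),\qquad
\frac{d\zeta}{1+\zeta/\delta}=\delta\,\frac{dv}v .
\]
On this contour $\Re v\le C-|v|/2$. By dominated convergence and the residue
theorem,
\[
\frac J\delta\longrightarrow
\frac{e^{-\xi_0}}{2\pi i}\int_{1+\Gamma}e^{v+\frac{\xi_0^2}{4v}}\frac{dv}v
=e^{-\xi_0}\sum_{n\ge0}\frac{(\xi_0/2)^{2n}}{(n!)^2}=e^{-\xi_0}I_0(\xi_0).
\]
Since $\cB(\xi)/\sqrt{2\pi\Sigma}=\sqrt{\xi/\Sigma}\,e^{-\xi}I_0(\xi)$, this is
again \eqref{fasy}.
\end{proof}

\subsection{Proof of Theorem \ref{one}}

\begin{prop}\label{large}
As $m\to+\infty$, with all quantities evaluated at $a=a_*$,
\begin{equation}\label{main}
p(g)\simeq\pi^{\frac32}\,\frac{V\,\cB(\xi)}{\sigma\sqrt{aNW}}\,e^{-\sigma-m}
\sim\frac{e^{-\sigma-m}}{(a+\sigma)\sqrt{1+\xi}} .
\end{equation}
\end{prop}

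\begin{proof}
The relation $\sim$ follows from \eqref{B}, \eqref{size2} and Lemma \ref{tame}.
On the window $|a-a_*|\le m^{2/3}$ we have $a\simeq a_*$, so every tame function
is $\simeq$ its value at $a_*$. By \eqref{B}, so is the coefficient of
$e^{-G(a)}$ in \eqref{fasy}. Integrating \eqref{key} twice from $a_*$ gives
\[
G(a)-m=\tfrac12G''(a_*)(a-a_*)^2(1+o(1)),\qquad G''(a_*)=\frac W{N\Sigma}\sim\frac1m .
\]
Hence the window contributes to $\int f(a)a^{-1/2}da$ the amount
\[
(1+o(1))\,\frac V{\sigma N}\,\frac{\cB(\xi)}{\sqrt{2\pi a\Sigma}}\,
\sqrt{\frac{2\pi N\Sigma}W}\;e^{-m},
\]
which is the asserted term. Outside the window, $G\ge m+cm^{1/3}$ by the
monotonicity in Lemma \ref{lkey}. For $a\ge2m$ we use $G\ge a$ instead. By
\eqref{fbound} and $(a_*+\sigma)/(a+\sigma)\le1+a_*/a$, this part of the
integral is
\[
\lesssim(a_*+\sigma)^{-1}\big(m^{3/2}e^{-m-cm^{1/3}}+e^{-3m/2}\big).
\]
It is negligible, because $\xi\lesssim m$.
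\end{proof}

Under the dilation $(x,t)\mapsto(Rx,R^2t)$, the numbers $\sigma,a_*,m,\xi$ are
multiplied by $R^2$. So \eqref{main} and \eqref{VF} give
\begin{equation}\label{dist}
d(g)^2=4\sigma+4m .
\end{equation}
Under (A) we have $V=r/(|\Psi|\,|\sin r|)$, and Lemma \ref{dict} turns
\eqref{main} and \eqref{dist} into Theorem \ref{one}.\qed

\section{Uniform asymptotics near the abnormal set}\label{s6}

\begin{prop}\label{small}
If $m\le\zeta_0$ and $|x|\to+\infty$, then
\[
p(g)\simeq4\pi|x|^{-2}\,\mathbf F(2t_2/|x|,t_1)\,e^{-\sigma}\sim|x|^{-2}e^{-\sigma}.
\]
\end{prop}

\begin{proof}
Since $S(a_*,0)\le m$ and $a_*\sim m$, both $t_1$ and $t_2/|x|$ are bounded.
Put $\lambda=(s,v/|x|)$ with $v\in\R^2$ in \eqref{hk}. Then
\[
|x|^2e^\sigma p(g)=\int_{\R\times\R^2}\frac{|\lambda|}{\sinh|\lambda|}\,
e^{-\frac14\Psi(-|\lambda|^2)|v|^2}\,e^{i(t_1s+t_2v_1/|x|)}\,ds\,dv .
\]
We have $\Psi(-|\lambda|^2)\gtrsim(1+|\lambda|)^{-1}$. So for $|x|\ge1$ the
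modulus of the integrand is at most the integrable function
$C\exp\{-|s|/2-c|v|^2/(1+|s|+|v|)\}$. By dominated convergence, replacing
$|\lambda|$ by $|s|$ changes the integral by $o(1)$, uniformly in $t$. The
integral in $v$ is then Gaussian, and we obtain
$4\pi\mathbf F(2t_2/|x|,t_1)+o(1)$.

It remains to show that the continuous function $\mathbf F$ is positive. By
\eqref{ser}, $V(-z)$ is completely monotone on $z>0$, and $Y(-z)$ is positive
with a completely monotone derivative. Hence $V(-z)e^{-v_1^2Y(-z)/4}$ is
completely monotone, and it vanishes at infinity. By Bernstein's theorem
(cf.\ \cite{SSV}), it equals $\int_{(0,\infty)}e^{-az}d\nu(a)$ for some nonzero
positive measure $\nu$. Taking $z=s^2$ and integrating in $s$, we get
$\mathbf F(v_1,v_2)=\int\sqrt{\pi/a}\,e^{-v_2^2/(4a)}d\nu(a)>0$.
\end{proof}

\section{Proof of Theorem \ref{four}}\label{s7}

We assume (A), and evaluate everything at $a=a_*\sim\m$. Item (iv) is
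Proposition \ref{small} together with \eqref{dist}. In item (i),
$a=\sigma\Psi'\theta_2^2\gtrsim\theta_2^2|x|^2$ and $\delta\ge\pi^2-\alpha_0^2$.
So $\m$ and $\xi$ tend to infinity, and (i) follows from \eqref{master}.

For the other two items we rewrite the parameters. We have
$\Upsilon'(r)=2rY'$ and $\Upsilon''(r)=2Y'+4yY''$. By Lemma \ref{dict} and
\eqref{chi}, $W=\theta_2^2/\sin^2r+\theta_1^2\Upsilon''(r)/(r\Upsilon'(r))$ and
$\ww^2=k/|Y'|$. Hence
\begin{equation}\label{Ls}
\fL_1=\frac{4\sigma W}{|\Upsilon''(r)|},\quad
\fL_2=\frac{2\sigma N}{|Y'|},\quad
\fL_3=\frac{2\vt_1a}{\epsilon|Y'|},\quad
\mathfrak q(r)=\frac V{2|Y'|\,|\Upsilon''(r)|^{1/2}} .
\end{equation}
Since $\epsilon\sim\kappa$, \eqref{size2} and Lemma \ref{tame} give
\begin{equation}\label{Lsize}
\fL_1\sim(a+\sigma)\kappa^2,\quad\fL_2\sim(a+\sigma)\kappa\delta,\quad
\fL_3\sim(a+\sigma)\kappa\kappa_0\sim a\kappa .
\end{equation}
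In particular $\fL_1\sim\fL_2+\fL_3$ and $\fL_2,\fL_3\gtrsim\xi$. When
$\kappa\to0$, we have $k\to0$ and $\omega\to\vt_1^2$. The pole at $\vt_1^2$
then gives
\begin{equation}\label{pole}
\epsilon\simeq\frac\kappa{2\vt_1},\ \ |Y'|\simeq\frac{2\vt_1^2}{\kappa^2},\ \
\kappa_0\simeq2\vt_1^2k,\ \ N\simeq\frac\delta\kappa,\ \
W\simeq\frac{4\vt_1^2}\kappa,\ \ V\simeq\frac{2\vt_1^3}{\kappa|\sin\vt_1|}.
\end{equation}

\subsection{Proof of (ii)}

By \eqref{Ls}, the right-hand side of (ii) is exactly
\[
\pi^{\frac32}\,\frac{V\,\cB(\fL_2)\cB(\fL_3)}{\sigma\sqrt{aNW}}\,e^{-\frac{d(g)^2}4}.
\]
In view of \eqref{main}, we must show that $\cB(\fL_2)\cB(\fL_3)\simeq\cB(\xi)$.
Along a subsequence, one of the following cases occurs, and in each of them
\eqref{B} gives the claim.

If $\xi\to+\infty$, all three factors tend to $1$.

If $\xi$ is bounded and $\fL_3\to+\infty$, then
$\delta/\kappa\sim\xi/\fL_3\to0$, so $\kappa\simeq\kappa_0$. By \eqref{N} and
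$|Y'|=\sum2\vt_j^2(\vt_j^2-y)^{-2}$, the ratio $\fL_2/\xi=N/(k\delta|Y'|)$ is a
weighted mean of the numbers $(\vt_j^2-y)/(\vt_j^2-\mu_1)\in[1,\kappa/\kappa_0]$.
Hence $\fL_2\simeq\xi$.

If $\fL_3$ is bounded, then $\fL_2\to+\infty$. Thus $\kappa\sim\fL_3/a\to0$ and
$\kappa_0/\delta\sim\fL_3/\fL_2\to0$. By \eqref{pole},
$\fL_3\simeq2a\kappa\simeq\xi$.

\subsection{Proof of (iii)}

Here $(a+\sigma)\kappa^2\lesssim1$ and $a\to+\infty$, so $\kappa\to0$. By
\eqref{main} and \eqref{pole},
\begin{equation}\label{closed}
p(g)\simeq\frac{2\pi^2\vt_1^2}{\sigma|\sin\vt_1|}\,e^{-\xi}I_0(\xi)\,e^{-\frac{d(g)^2}4}.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{goal}
2\sigma\int_0^{w_0}\!\!\int_{-\pi}^\pi\widetilde{\mathcal P}\,d\gamma\,dw
\simeq\pi e^{-\xi}I_0(\xi).
\end{equation}
Put $\ell:=\sqrt{2\vt_1\sigma/u_1}$, $\rho_1:=\ell\ww$, $\nu:=\ell u_2/2$ and
$\eta:=u_1\sqrt{\sigma/2}$. Since $u_1=2k\theta_1$, $u_2=2\ww N$ and
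$\theta_1\to\vt_1$, \eqref{pole} gives
\[
\rho_1\simeq\frac\kappa{\vt_1}\sqrt{\frac\sigma2},\qquad
\nu\simeq\frac\delta{\vt_1}\sqrt{\frac\sigma2},\qquad
\eta\simeq\frac{\kappa_0}{\vt_1}\sqrt{\frac\sigma2}.
\]
These three numbers are bounded, so we may assume that they converge. Moreover
$\rho_1\simeq\nu+\eta$ and $\xi\simeq2\nu\eta=2t_2\sqrt{\vt_1t_1}/|x|$.

Substitute $\rho=\rho_1w$. The range of integration becomes
$0<\rho\le\sqrt{\vt_1}\,t_1^{1/4}$, where $t_1\to+\infty$ and $t_1=o(\sigma)$.
Uniformly on this range,
\[
A=u_1\Big(1+\frac{2|\rho e^{i\gamma}-\nu|^2}{\vt_1t_1}\Big)^{\frac12}\simeq u_1,
\qquad\frac A{\ww^2w^2}\simeq\frac{2\vt_1\sigma}{\rho^2}\to+\infty .
\]
As $-\Upsilon'(s)\simeq\vt_1(\vt_1-s)^{-2}$ near $\vt_1$, we get
$E\simeq\rho/\sqrt{2\sigma}$. Consequently
\[
\beta\simeq2\eta\rho,\qquad 2\sigma E^2\,\frac{dw}w\simeq\rho\,d\rho,\qquad
H=\vt_1t_1+|\rho e^{i\gamma}-\nu|^2-2\eta\rho+o(1+\rho^2).
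\]
The point $(w,\gamma)=(1,0)$ corresponds to $\rho=\rho_1$, so
$H(1,0)=\vt_1t_1-\eta^2-2\nu\eta+o(1)$. Since $e^{-\beta}I_0(\beta)\le1$, the
integrand is dominated by $C\rho e^{-\rho^2/2}$. Thus the left-hand side of
\eqref{goal} equals
\[
e^{-\eta^2-2\nu\eta}\int_{\R^2}e^{-|v-(\nu,0)|^2}I_0(2\eta|v|)\,dv+o(1).
\]
Now $I_0(2\eta|v|)$ is the mean of $e^{2\eta\,n\cdot v}$ over unit vectors $n$.
So the last integral is the mean of $\pi e^{\eta^2+2\nu\eta n_1}$, namely
$\pi e^{\eta^2}I_0(2\nu\eta)$. This proves \eqref{goal}, and Theorem \ref{four}
follows.\qed

\section{Sharp bounds for the heat kernel and its derivatives}\label{s8}

\begin{proof}[Proof of \eqref{two}]
By continuity we may assume \eqref{red}. Write $d=d(g)$. At $a=a_*$ we have
$d^2\sim a+\sigma$, while \eqref{t2} and \eqref{size2} give
\begin{equation}\label{cross}
|x\times t|^2=4\sigma t_2^2\sim a(a+\sigma)^2\delta^2,\qquad\text{so}\quad
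\Xi\sim\xi\lesssim m .
\end{equation}
For large $m$, \eqref{two} is \eqref{main}. For bounded $m$ and large $d$, it
follows from Proposition \ref{small}. For bounded $d$, it holds because $p$ is
continuous and positive.
\end{proof}

In \cite[Theorem 2.6]{LMZ} the middle factor of \eqref{two} is written as
$(1+\epsilon d)/(1+\epsilon d+\epsilon d\sqrt\Xi)$. The two forms are comparable,
since $\Xi\lesssim\fL_1\sim\epsilon^2d^2$ by \eqref{Lsize}.

\begin{proof}[Proof of \eqref{der}]
For $d\le2$ it is enough that $p$ is smooth, positive and even. For $d\ge2$ we
use the standard scaling of interior estimates (cf.\ \cite{VSC92}). Let
$\tilde g_i$ be the dilate of $g_i$ by the factor $1/d$, and set
\[
U(s,g_1,g_2):=p_{1+s/d^2}(\tilde g_1^{-1}g\,\tilde g_2),\qquad
|s|,\ d(g_1),\ d(g_2)<1 .
\]
Since $p_h$ is invariant under inversion,
$2\partial_sU=(\Delta_{g_1}+\Delta_{g_2})U$. This equation is hypoelliptic
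\cite{H67}. By the closed graph theorem, each derivative of $U$ at $(0,o,o)$ is
then $\lesssim\sup U$. Left and right invariant fields commute, so
$|(\nabla^c)^lp(g)|\lesssim d^l\sup U$ for every $l\ge1$.

It remains to see that $\sup U\lesssim p(g)$. Recall that $|x|\le d$ and
$|t|\lesssim d^2$. Passing from $g$ to $\tilde g_1^{-1}g\tilde g_2$ changes $d$
and $x$ by $O(1/d)$, and $t$ by $O(1)$. Hence it changes $d^2$ and
$m=(d^2-|x|^2)/4$ by $O(1)$, and $|x\times t|$ by $O(d)$. The change of time
also alters the exponent by $O(1)$. By \eqref{cross},
$|x\times t|\lesssim d^2\sqrt m$, so
$1+\Xi\sim1+|x\times t|\sqrt{1+m}/d^2$. This quantity changes by a bounded
factor, and \eqref{two} gives the claim.
\end{proof}

\end{document}
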